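\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{ttheorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\cm{c_{\mathrm{match}}}
\def\ci{c_{\mathrm{Ising}}}
\def\cf{c_{\mathrm{free}}}
\def\sign{\mathrm{sign}}
\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\E{\mathcal E}
\def\P{\mathcal P}
\def\Q{\mathcal Q}

\begin{document}

\title{On the Ising complexity of a graph for arbitrary orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of Pfaffians needed to express the Ising
partition function of a graph is exponential in its genus $g$, for
every graph and with no condition on the orientations. The number is
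exactly $4^g$ for graphs of large face-width, but not in general. It
follows that the largest Pfaffian number of a graph of genus $g$ is
exactly $4^g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite graph without isolated vertices, possibly with
loops and multiple edges. Its {\em genus} $g(G)$ is the least genus of
a closed orientable surface containing it. Give each edge $e$ a
variable $x_e$, and put
$$\E_G=\sum_{E'}\prod_{e\in E'}x_e~,\qquad
\P_G=\sum_{M}\prod_{e\in M}x_e~,$$
where $E'$ runs over the edge sets with all degrees even, and $M$ over
the perfect matchings. Up to a change of variables and a simple factor,
$\E_G$ is the Ising partition function of $G$.

For an orientation $D$ of $G$, the Pfaffian of the skew-symmetric
adjacency matrix is
$$F_D=\sum_M\sign(M,D)\prod_{e\in M}x_e~,\qquad \sign(M,D)=\pm1~.$$
The {\em Pfaffian number} $\cm(G)$ is the least number of polynomials
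$F_D$ whose linear span contains $\P_G$. The Arf invariant formula
\cite{K,GL,T,CR} shows that $\cm(G)\leq 4^{g(G)}$.

To treat $\E_G$ one uses Fisher's {\em blow-up} $G^\sigma$ \cite{Fi},
which we take in the form given in \cite{LM}. Here $\sigma$ is a linear
ordering of the half-edges at each vertex. A vertex of degree $d$ is
replaced by a {\em gadget} made of disjoint triangles
$t_1,\dots,t_{2d}$, with an edge between consecutive triangles. The
$i$-th half-edge is attached to $t_{2i-1}$, and each corner of a
triangle meets at most one edge outside that triangle. For an
orientation $D$ of $G^\sigma$, the {\em projected Pfaffian}
$F^\sigma_D$ is obtained from $F_D$ by setting the variables of all
gadget edges equal to $1$. Call a set of orientations of $G^\sigma$
{\em admissible} if its members agree on all gadget edges.

\begin{theorem}[Loebl--Masbaum \cite{LM}]\label{thm.LM}
Let $\ci(G)$ be the least size, over all $\sigma$, of an admissible set
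of orientations $D_i$ such that $\E_G$ is a linear combination of the
$F^\sigma_{D_i}$. Then $\ci(G)=4^{g(G)}$.
\end{theorem}

Admissibility ties all the Pfaffians to a single embedding of $G$, and
the proof of Theorem~\ref{thm.LM} takes place in the homology of that
surface. In this paper we drop the hypothesis, so that each Pfaffian
may come from a different embedding.

\begin{definition}
Let $c_\sigma(G)$ be the least number of arbitrary orientations $D_i$
of $G^\sigma$ such that $\E_G$ is a complex linear combination of the
$F^\sigma_{D_i}$. Put $\cf(G)=\min_\sigma c_\sigma(G)$.
\end{definition}

Our main result is that the genus still determines the logarithm of the
complexity, up to a constant factor.

\begin{theorem}[Main Theorem]\label{MT}
There is an absolute constant $\alpha>0$ such that every graph $G$
satisfies
$$2^{\alpha\, g(G)}\ \leq\ \cf(G)\ \leq\ 4^{g(G)}~.$$
\end{theorem}

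For graphs which fill their surface well, we obtain the exact value,
and we can even allow more general Pfaffians. A {\em weighted Pfaffian}
of $G^\sigma$ is obtained from some $F_D$ by substituting $w_ex_e$ for
$x_e$ on the edges of $G$, and $w_e$ for $x_e$ on the gadget edges,
where the $w_e\in\BC$ are arbitrary. The {\em face-width} of an
embedded graph is the least number of times that a non-contractible
closed curve meets it. Let $T$ be the toroidal square grid on
$\BZ/10\times\BZ/15$.

\begin{theorem}[Main Theorem (Cont'd)]\label{MT2}
Let $g\geq1$.
\begin{itemize}
\item[(i)] If the disjoint union of $g$ copies of $T$ is a minor of
$G$, then $\cf(G)\geq4^g$.
\item[(ii)] There is a number $r(g)$ such that $\cf(G)=4^g$ for every
graph $G$ embedded with face-width at least $r(g)$ in the closed
orientable surface of genus $g$. Moreover, for such $G$ and any
$\sigma$, the polynomial $\E_G$ is not a linear combination of fewer
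than $4^g$ weighted Pfaffians of $G^\sigma$.
\end{itemize}
\end{theorem}

One would like to have $\cf(G)=4^{g(G)}$ for all graphs. This is false,
even on the exponential scale.

\begin{theorem}\label{thm.ex}
There is a cubic graph $G_0$ of genus $2$, with $24$ vertices, such
that $5\leq\cf(G_0)\leq12$. In particular, $\cf(G_0)$ is not a power of
$4$. For every even $g$ there is a graph $G$ of genus $g$ with
$\cf(G)\leq(\sqrt{12})^{\,g}$.
\end{theorem}

These three theorems are proved in Sections~\ref{sec.exp},
\ref{sec.exact} and~\ref{sec.ex}. We close the Introduction by
comparing them with earlier work.

\subsection{Pfaffian numbers}
Junchaya, Miranda and Lucchesi \cite{JML} showed that Pfaffian numbers
are unbounded. Pant and Singh \cite{PS1} then proved that their maximum
over graphs of genus at most $g$ lies between $(8/3)^g$ and $4^g$,
using disjoint copies of $K_{3,3}$. Those graphs do not reach $4^g$ for
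$g\geq2$, since two copies have Pfaffian number $13$ \cite{PS2}.
Theorem~\ref{MT2} closes the gap.

\begin{corollary}\label{cor.pf}
The largest Pfaffian number of a graph of genus $g\geq1$ is exactly
$4^g$. It is attained by a simple graph of maximum degree three with
$3600g$ vertices.
\end{corollary}

Theorem~\ref{thm.ex} is an Ising counterpart of the graph of Pfaffian
number $6$ with which Miranda and Lucchesi \cite{ML} refuted Norine's
conjecture \cite{N} that Pfaffian numbers are powers of $4$.

\subsection{Sums of quadratic phases}
We shall translate our problem into one about linear combinations of
functions $(-1)^q$, with $q$ quadratic over $\BF_2$. Lower bounds for
such sums are difficult in general. For the AND function, for instance,
a nearly quadratic bound was obtained only recently \cite{SL}. The
exponential bound of \cite{PS1} comes from evaluating at random points
on disjoint blocks, and our Lemmas~\ref{lem.theta} and~\ref{lem.avg}
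are counting arguments of the same kind. But a cubic graph of genus $g$
may have only $O(g/\log g)$ disjoint cycles. Theorem~\ref{MT} therefore
also needs a rank argument, in which the blocks are allowed to overlap.

\subsection{What remains open}
We do not determine the best constant in Theorem~\ref{MT}. Our results
place it between $10^{-11}$ and $\frac12\log_2 12$, and we have not
tried to optimize the lower value. Theorem~\ref{MT} does not extend to
weighted Pfaffians: two of these suffice for a projective-planar graph
\cite{T,Go}, while such graphs have unbounded genus \cite{FHRR}. We do
not know whether it extends with the Euler genus in place of $g(G)$.

\section{Orientations and quadratic forms}\label{sec.forms}

Let $Z(H)$ be the cycle space of a graph $H$ over $\BF_2$. Each edge
$e$ gives a linear form $z\mapsto z_e$ on it. By a {\em cycle} we mean
a connected $2$-regular subgraph. A {\em quadratic form} is a function
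$q:Z(H)\to\BF_2$ whose {\em polar form} $q(z+z')+q(z)+q(z')$ is
bilinear. Two quadratic forms have the same polar form if and only if
their difference is linear.

Unless stated otherwise, embeddings are in closed oriented surfaces,
and they need not be cellular. An embedding of $H$ gives a mod $2$
intersection form $B$ on $Z(H)$. We use the following standard facts
(see \cite{MT} for background on embeddings).

\begin{itemize}
\item[(F1)] The form $B$ is alternating and depends only on the cyclic
orders of the half-edges at the vertices. Vertex-disjoint elements of
$Z(H)$ are orthogonal.
\item[(F2)] The rank of $B$ is twice the total genus of a regular
neighborhood of $H$. Hence it is at least $2g(H)$.
\item[(F3)] Draw $H$ in the plane, with crossings, so that the cyclic
orders are those of the embedding. Then $B$ is the polar form of
$\sum z_ez_f$, with one term for each crossing of edges $e,f$. Indeed,
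the drawing extends to an immersion of a regular neighborhood of $H$,
and intersection numbers in the plane vanish.
\item[(F4)] A {\em theta} is a union of three internally disjoint paths
between two vertices. Its cycle space is $\BF_2^2$. Call it {\em
twisted} if $B$ is non-zero on this space. This happens exactly when
the three paths have the same cyclic order at both ends.
\end{itemize}

\begin{definition}
Let $\Q(H)$ be the set of quadratic forms on $Z(H)$ whose polar form is
the intersection form of some embedding of $H$. Let $\kappa(H)$ be the
least $k$ for which there is an identity
\begin{equation}\label{id}
\sum_{i=1}^k\lambda_i(-1)^{q_i(z)}=1\qquad(z\in Z(H))
\end{equation}
with $q_i\in\Q(H)$ and $\lambda_i\in\BC$.
\end{definition}

Subdividing edges or adding pendant edges does not change $\kappa$. If
$H'$ is a minor of $H$, then
\begin{equation}\label{minor}
\kappa(H')\leq\kappa(H)~.
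\end{equation}
Indeed, a deletion, or the contraction of a non-loop edge, identifies
$Z(H')$ with a subspace of $Z(H)$. It can be carried out in any
embedding without changing intersection numbers. So (\ref{id})
restricts to an identity for $H'$.

A graph is {\em subcubic} if its degrees are at most three. A function
on $Z(H)$ is {\em local at $v$} if it depends only on the $z_e$ with
$e$ incident with $v$.

\begin{lemma}\label{lem.coset}
If $H$ is subcubic and loopless, then $\Q(H)$ is a coset of the space
spanned by the $\BF_2$-valued local functions which vanish at $0$.
\end{lemma}

\begin{proof}
This space is spanned by the linear forms together with one product
$z_ez_f$ for each vertex $v$ of degree three, where $e,f$ are two edges
at $v$. Reversing the cyclic order at $v$ adds one crossing of $e$ and
$f$ to a planar drawing. By (F3), it adds the polar form of $z_ez_f$ to
$B$. Any two systems of cyclic orders differ by such reversals, and
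every system comes from an embedding.
\end{proof}

We need the following description of the signs in a Pfaffian.

\begin{ttheorem}[{\cite{CR}, \cite[Section 2]{LM}}]\label{thm.sign}
Let $\Gamma$ be a graph embedded in $\Sigma$, with a perfect matching
$M_0$. There are an orientation $D$ of $\Gamma$ and a quadratic form
$q$ on $H_1(\Sigma;\BF_2)$, whose polar form is the intersection form,
such that $\sign(M,D)=\sign(M_0,D)(-1)^{q([M+M_0])}$ for every perfect
matching $M$.
\end{ttheorem}

Let $H^\sigma$ be obtained from $G^\sigma$ by shrinking each triangle
$t_j$ to a vertex. It is a loopless subcubic graph, and $G$ is a minor
of it. The edges $t_{2i-1}t_{2i}$ form a perfect matching $N$ of
$H^\sigma$. A set of edges of $H^\sigma$ can be completed by triangle
edges to a perfect matching of $G^\sigma$ if and only if all its
degrees are odd, and the completion is unique. Thus
$$M\ \longmapsto\ z(M)=(M\cap E(H^\sigma))+N$$
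is a bijection from the perfect matchings of $G^\sigma$ to
$Z(H^\sigma)$. Whether a given edge belongs to $M$ is a local function
of $z(M)$. The edges of $H^\sigma$ outside $G$ form a forest, so $M$ is
determined by $M\cap E(G)$, and these intersections are exactly the
even edge sets of $G$. We may therefore regard the coefficients of
$F^\sigma_D$ as a function on $Z(H^\sigma)$. In the same way, $\E_G$
becomes the constant function $1$.

\begin{proposition}\label{prop.dict}
Up to an overall sign, the functions given by the projected Pfaffians
are exactly the $(-1)^q$ with $q\in\Q(H^\sigma)$. Hence
$$c_\sigma(G)=\cm(G^\sigma)=\kappa(H^\sigma)~.$$
If $G$ is cubic, this number equals $\kappa(G)$.
\end{proposition}

\begin{proof}
Take any embedding of $H^\sigma$, and embed $G^\sigma$ by replacing the
vertices with small triangles. Let $M_0$ be the matching with
$z(M_0)=0$. Then $M+M_0$ is homologous to $z(M)$. By
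Theorem~\ref{thm.sign}, some orientation gives $\pm(-1)^q$, where the
polar form of $q$ is the intersection form of our embedding. Reversing
an edge $e$ of $H^\sigma$ adds $z_e$ to $q$. So every element of
$\Q(H^\sigma)$ occurs. Conversely, reversing any edge of $G^\sigma$
adds a local function to $q$, and up to the overall sign we may assume
that it vanishes at $0$. By Lemma~\ref{lem.coset}, nothing else occurs.

If $G$ is cubic, then $H^\sigma$ is a subdivision of $G$ with some
pendant edges added.
\end{proof}

\section{Three inequalities}\label{sec.ineq}

In this section $H$ is any graph, and we fix an identity (\ref{id}).
Let $B_i$ be the polar form of $q_i$.

On the cycle space $\BF_2^2$ of a theta, there are four quadratic forms
with non-zero polar form, namely $p(\xi,\eta)=\xi\eta+a\xi+b\eta$. The
functions $(-1)^p$ are pairwise orthogonal, and each has sum $\pm2$.
For a disjoint union of $m$ thetas, their products give a basis of the
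functions on the cycle space, which we call the {\em Arf basis}. All
$4^m$ coordinates of the constant $1$ in this basis are non-zero. This
is the mechanism behind Theorem~\ref{thm.LM}.

\begin{lemma}\label{lem.theta}
Consider $m$ vertex-disjoint thetas in $H$, of which $\tau_i$ are
twisted for $B_i$. Then $\sum_i4^{-\tau_i}\geq1$.
\end{lemma}

\begin{proof}
Restrict (\ref{id}) to the union of the thetas. By (F1), $(-1)^{q_i}$
is a product with one factor for each theta, and the factor of a
twisted theta is a basis vector. So $(-1)^{q_i}$ has at most
$4^{m-\tau_i}$ non-zero coordinates in the Arf basis. Hence
$4^m\leq\sum_i4^{m-\tau_i}$.
\end{proof}

Let $\pi_i$ be the quotient map of $Z(H)$ by the radical of $B_i$. For
a subspace $W\subset Z(H)$, let $s_i(W)$ be the dimension of the
radical of the form induced by $B_i$ on $\pi_i(W)$.

\begin{lemma}\label{lem.avg}
For every subspace $W$ one has $\sum_i2^{-s_i(W)}\geq1$.
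\end{lemma}

\begin{proof}
Put $S_i(z)=\sum_{w\in W}(-1)^{q_i(z+w)}$. By (\ref{id}), for every $z$
some $S_i(z)$ is non-zero. Let $W_i=\{w\in W: B_i(w,W)=0\}$, so that
$\dim\pi_i(W_i)=s_i(W)$. Shifting the summation variable by $w\in W_i$
shows that
$$S_i(z)=(-1)^{q_i(w)+B_i(z,w)}S_i(z)~.$$
Thus $S_i(z)\neq0$ forces $B_i(z,w)=q_i(w)$ for all $w\in W_i$. These
equations include $s_i(W)$ independent affine conditions on $z$. So
they hold for at most a fraction $2^{-s_i(W)}$ of all $z$.
\end{proof}

The third inequality concerns copies of $K_{3,3}$ which may share
vertices. A {\em claw} is a subgraph isomorphic to $K_{1,3}$.

\begin{lemma}\label{lem.claw}
Let $R,U$ be disjoint sets of vertices of $H$. Suppose that
$H-(R\cup U)$ contains $m$ vertex-disjoint claws, and that the three
leaves of each claw have a common neighbor in $R$ and a common neighbor
in $U$. Then $k\geq(6/5)^m$.
\end{lemma}

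\begin{proof}
Let the $j$-th claw have center $c_j$, and fix common neighbors
$r_j\in R$ and $u_j\in U$ of its leaves. Choose two of its leaves
$v_j,v'_j$, and consider the $4$-cycles
$$a_j=c_jv_jr_jv'_j~,\qquad b_j=c_jv_ju_jv'_j~.$$
Their union is a theta with ends $v_j,v'_j$. Let $\tau_i$ be the number
of these thetas which are twisted for $B_i$. If $j\neq l$, then $a_j$
and $b_l$ are vertex-disjoint. So for $\xi,\eta\in\BF_2^m$,
$$q_i\Big(\sum\xi_ja_j+\sum\eta_jb_j\Big)=
q_i\Big(\sum\xi_ja_j\Big)+q_i\Big(\sum\eta_jb_j\Big)
+\sum B_i(a_j,b_j)\,\xi_j\eta_j~.$$
Substitute this in (\ref{id}), multiply by $(-1)^{\sum\xi_j\eta_j}$,
and read the result as an identity between matrices with rows $\xi$ and
columns $\eta$. The right side is a Hadamard matrix, of rank $2^m$. In
the $i$-th term on the left, the products $\xi_j\eta_j$ of the twisted
thetas cancel, so this term has rank at most $2^{m-\tau_i}$. Therefore
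$\sum_i2^{-\tau_i}\geq1$.

Now choose the pairs of leaves uniformly and independently. In an
embedding with form $B_i$, each leaf of the $j$-th claw sees
$c_j,r_j,u_j$ in one of two cyclic orders. Two of the three leaves see
the same order. By (F4), the $j$-th theta is twisted with probability
at least $1/3$. So the expectation of $2^{-\tau_i}$ is at most
$(5/6)^m$, and $k\,(5/6)^m\geq1$.
\end{proof}

\section{The exponential lower bound}\label{sec.exp}

Fix the constants
$$d=5000~,\qquad \ell=6d~,\qquad \beta=\frac1{4\ell}~,\qquad
\alpha=\frac1{64\ell^2}>10^{-11}~.$$
Theorem~\ref{MT} follows from two complementary propositions.

\begin{proposition}\label{prop.girth}
If $K_0$ is a cubic graph with $n$ vertices and girth greater than
$\ell$, then $\kappa(K_0)\geq(6/5)^{n/(300d)}\geq2^{\alpha n}$.
\end{proposition}

\begin{proposition}\label{prop.short}
Every subcubic graph $H$ contains a subdivision of a cubic graph $K_0$,
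possibly empty, of girth greater than $\ell$, such that
$\kappa(H)\geq2^{\alpha(2g(H)-n)}$ with $n=|V(K_0)|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{MT}]
The upper bound is contained in Theorem~\ref{thm.LM}. For the lower
bound, fix $\sigma$ and apply Proposition~\ref{prop.short} to
$H=H^\sigma$. By (\ref{minor}) and Proposition~\ref{prop.girth}, we
also have $\kappa(H)\geq2^{\alpha n}$. Multiplying the two bounds gives
$\kappa(H)\geq2^{\alpha g(H)}$. Finally, $\kappa(H)=c_\sigma(G)$ by
Proposition~\ref{prop.dict}, and $g(H)\geq g(G)$.
\end{proof}

For Proposition~\ref{prop.girth} we borrow two devices from the theory
of minors: contracting trees in a graph of large girth \cite{Th}, and
repeatedly removing small connected dominating sets \cite{KO,KP}.

\begin{lemma}\label{lem.dom}
A simple graph with $N$ vertices and minimum degree at least $d/8$ has
a set of at most $N/24$ vertices which meets each component in a
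connected dominating set of that component.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. A graph of minimum degree
$\delta$ has a dominating set of size at most
$N(1+\ln(\delta+1))/(\delta+1)$ \cite[Theorem 1.2.2]{AS}. For
$\delta\geq625$ this is less than $N/72$. If a dominating set is not
connected, two of its components are at distance at most three, and can
be joined by adding at most two vertices. So we can make the set
connected while at most tripling its size.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.girth}]
Each component of $K_0$ has more than $6d$ vertices. Root a spanning
tree of it at a leaf, so that no vertex has more than two children. As
long as at least $d$ vertices remain, cut off a smallest branch with at
least $d$ vertices, a branch being a vertex with all its remaining
descendants. It has at most $2d-1$ vertices. Join the final remainder
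to the last branch. This partitions $V(K_0)$ into $N\geq n/(3d)$
connected parts, of sizes between $d$ and $3d-2$.

By the girth assumption, each part induces a tree, and two parts are
joined by at most one edge. Exactly $p+2$ edges leave a part of size
$p$. Contracting the parts therefore gives a simple graph $J$ with $N$
vertices, whose degrees lie between $d$ and $3d$.

Apply Lemma~\ref{lem.dom} to $J$ to get a set $R$. From $J-R$,
repeatedly delete a vertex of degree less than $d/8$, and call the
resulting graph $J_1$. Apply Lemma~\ref{lem.dom} to $J_1$ to get a set
$U$, and put $J_2=J_1-U$. Each of these three steps removes at most
$dN/8$ edges. Since $J$ has at least $dN/2$ edges, $J_2$ has at least
$dN/8$.

Take a maximal family of vertex-disjoint claws in $J_2$, say $m$ of
them. Deleting their $4m$ vertices leaves a graph of maximum degree at
most two. Hence $dN/8\leq12dm+N$, which gives $m\geq N/100$.

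Each claw lies in one component of $J_1$ and in one component of $J$.
So after contracting the components of $J[R]$ and of $J[U]$, we have a
minor of $K_0$ to which Lemma~\ref{lem.claw} applies. By (\ref{minor}),
$\kappa(K_0)\geq(6/5)^m\geq(6/5)^{n/(300d)}$.
\end{proof}

For Proposition~\ref{prop.short}, we destroy the short cycles of $H$
one at a time, and collect some of them in a subspace $W$ for use in
Lemma~\ref{lem.avg}. A weighted vote among the $k$ terms decides which
cycles are collected.

Let $K$ be a graph whose degrees are all two or three. A {\em thread}
of $K$ is the closure of a component of the space obtained by removing
the vertices of degree three. Every cycle is a union of threads. To
{\em remove} a thread, delete its edges and then repeatedly delete
vertices of degree at most one. Each thread of the resulting graph $K'$
is a union of threads of $K$. If the removed thread lies on a cycle
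$C$, then
\begin{equation}\label{split}
Z(K)=Z(K')\oplus\langle C\rangle~.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.short}]
Fix an identity (\ref{id}) with $k=\kappa(H)$, and keep the notation of
Section~\ref{sec.ineq}. We maintain a subgraph $K\subset H$ with all
degrees two or three, a subspace $W\subset Z(H)$, and for each $i$ a
set of {\em $i$-marked} edges of $H$, such that
\begin{equation}\label{inv}
\text{$\pi_i(W)$ is spanned by images of cycles all of whose edges are
$i$-marked.}
\end{equation}
Let $m_i$ be the number of threads of $K$ which contain an $i$-marked
edge. Put
$$s_i=s_i(W)~,\qquad
\rho_i=\dim\pi_i(W+Z(K))-\dim\pi_i(W)~,\qquad
\omega_i=2^{-s_i-\alpha\rho_i+\beta m_i}~,$$
and $\Omega=\sum_i\omega_i$. Removing a thread never increases $m_i$.
It decreases $m_i$ if the thread contains an $i$-marked edge.

At the start, $W=0$, nothing is marked, and $K$ is obtained from $H$ by
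repeatedly deleting vertices of degree at most one. Then $Z(K)=Z(H)$,
so (F2) gives
\begin{equation}\label{pot}
\Omega\leq k\,2^{-2\alpha g(H)}~.
\end{equation}

Suppose that $K$ has a cycle $C$ consisting of at most $\ell$ threads.
We show how to remove a thread without increasing $\Omega$. Call $i$
{\em active} if $\pi_i(C)\notin\pi_i(W)$. Call an active index $i$
{\em clean} if $C$ has no $i$-marked edge, and {\em dirty} otherwise.
Let $\Omega'$ and $\Omega''$ be the sums of the $\omega_i$ over the
clean and the dirty indices, respectively.

\smallskip
{\em Case 1: $\Omega'\geq7\Omega''$.} Replace $W$ by
$W+\langle C\rangle$, make all edges of $C$ $i$-marked for each active
$i$, and remove any thread of $C$. This preserves (\ref{inv}), and by
(\ref{split}) it preserves $W+Z(K)$.

If $i$ is not active, then $s_i$ and $\rho_i$ are unchanged, so
$\omega_i$ does not increase. If $i$ is active, then $\rho_i$ drops by
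one and $m_i$ grows by at most $\ell$. These two changes multiply
$\omega_i$ by at most $2^{\alpha+\beta\ell}\leq2^{1/2}$.

It remains to follow $s_i$. Edge-disjoint cycles in a subcubic graph
are vertex-disjoint. So if $i$ is clean, then $\pi_i(C)$ is orthogonal
to the old space $\pi_i(W)$, by (\ref{inv}) and (F1), and $s_i$ grows
by one. If $i$ is dirty, then $s_i$ drops by at most one, since the
vectors of the old radical which are orthogonal to $\pi_i(C)$ stay in
the radical. Thus the change in $\Omega$ is at most
$$(2^{-1/2}-1)\,\Omega'+(2^{3/2}-1)\,\Omega''\leq0~.$$

\smallskip
{\em Case 2: $\Omega'<7\Omega''$.} Keep $W$ and the marks, and remove a
thread of $C$ chosen uniformly at random. No $s_i$ changes. By
(\ref{split}), $\rho_i$ is unchanged if $i$ is not active, and drops by
at most one if $i$ is active. So $\omega_i$ does not increase if $i$ is
not active, and is multiplied by at most $2^\alpha\leq1+\alpha$ if $i$
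is clean. If $i$ is dirty, then $m_i$ drops with probability at least
$1/\ell$. In expectation, $\omega_i$ is then multiplied by at most
$$2^\alpha\Big(1-\frac{1-2^{-\beta}}{\ell}\Big)
\leq1+\alpha-\frac\beta{2\ell}=1-7\alpha~,$$
where we used $1-2^{-\beta}\geq\beta/2$. The expected change in
$\Omega$ is at most $\alpha(\Omega'-7\Omega'')<0$. So some thread of
$C$ can be removed without increasing $\Omega$.

\smallskip
Repeat this step as long as possible. At the end, $K$ is a subdivision
of a possibly empty cubic graph $K_0$ of girth greater than $\ell$, and
(\ref{pot}) still holds. If $K_0$ has $n$ vertices, then
$\rho_i\leq\dim Z(K)\leq n$. Lemma~\ref{lem.avg} now gives
$$1\leq\sum_i2^{-s_i}\leq2^{\alpha n}\,\Omega
\leq k\,2^{\alpha(n-2g(H))}~,$$
which is the required bound.
\end{proof}

\section{Graphs for which the Arf invariant formula is optimal}
\label{sec.exact}

\begin{proof}[Proof of Theorem~\ref{MT2}(i)]
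Let $T_g$ be the disjoint union of $g$ copies of $T$. By
Proposition~\ref{prop.dict} and (\ref{minor}), it suffices to show that
$\kappa(T_g)\geq4^g$.

In $T$, let $u=(0,0)$ and $v=(1,0)$. Let $\Theta$ be the theta formed
by the two squares containing the edge $uv$. Let $\Theta'$ be the theta
formed by $uv$ and the two paths
\begin{gather*}
u,\,(0,1),\,(0,2),\dots,(0,13),\,(1,13),\,(1,14),\,v~,\\
u,\,(0,14),\,(9,14),\,(8,14),\dots,(2,14),\,(2,0),\,(2,1),\,(1,1),\,v~.
\end{gather*}
Both thetas use the same three edges at $u$ and the same three edges at
$v$. The two ways in which they join these edges differ by a
transposition. By (F4), in every embedding of $T$ exactly one of
$\Theta,\Theta'$ is twisted.

For $j=0,\dots,4$, let $\Theta_j,\Theta'_j$ be their translates by
$(2j,3j)$. The vertex set of $\Theta$ is $\{0,1\}\times\{-1,0,1\}$.
Every vertex of $\Theta'$ has first coordinate in $\{0,1\}$ or second
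coordinate in $\{-1,0,1\}$. Hence, for each $j$, the five thetas
$\Theta'_j$ and $\Theta_l$ ($l\neq j$) are vertex-disjoint.

Choose $j$ uniformly at random. Fix an embedding of $T$, and let $\tau$
be the number of twisted thetas in the chosen family. If $b$ of
$\Theta_0,\dots,\Theta_4$ are twisted, then $\tau=b-1$ with probability
$b/5$, and $\tau=b+1$ otherwise. The expectation of $4^{-\tau}$ is thus
$$\frac b5\,4^{1-b}+\frac{5-b}5\,4^{-1-b}
=\frac{1+3b}{4^{b+1}}\leq\frac14~.$$
Make this choice independently in the $g$ copies of $T$. Given an
identity (\ref{id}) for $T_g$, take expectations in
Lemma~\ref{lem.theta}. We get $1\leq k\,4^{-g}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.pf}]
Embed $T_g$ in the surface of genus $g$, and let $\sigma$ follow the
cyclic orders of this embedding. Then $T_g^\sigma$ embeds in the same
surface. It is simple and subcubic, with $24\cdot150g$ vertices. By
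Proposition~\ref{prop.dict} and Theorem~\ref{MT2}(i), its Pfaffian
number is at least $4^g$. The Arf invariant formula gives the matching
upper bound, and shows that the genus is not less than $g$.
\end{proof}

For the second part of Theorem~\ref{MT2} we use the following result.

\begin{ttheorem}[Robertson--Seymour \cite{RS}]\label{thm.RS}
Let $L$ be a graph embedded in a closed connected surface $\Sigma$
other than the sphere. There is a number $r$ such that every graph
embedded in $\Sigma$ with face-width at least $r$ has $L$ as a minor.
\end{ttheorem}

\begin{proof}[Proof of Theorem~\ref{MT2}(ii)]
In view of Theorem~\ref{thm.LM}, only the statement about weighted
Pfaffians needs proof. By Section~\ref{sec.forms}, the coefficients of
a multiple of a weighted Pfaffian form a function
\begin{equation}\label{prod}
h=(-1)^q\prod_vf_v
\end{equation}
on $Z(H^\sigma)$, where $q\in\Q(H^\sigma)$ and $f_v$ is a
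complex-valued function local at $v$. This shape is preserved when we
restrict to a subgraph and suppress vertices of degree two.

Divide the hexagonal tiling of the plane by $n$ times its translation
lattice, where $n$ is large in terms of $g$. This gives a cubic graph
on the torus. Let $L$ be the disjoint union of $g$ copies of it,
embedded in the connected sum of the tori, and take $r(g)$ from
Theorem~\ref{thm.RS}. Then $L$ is a minor of $H^\sigma$. Since $L$ is
cubic, $H^\sigma$ contains a subdivision of $L$. So it suffices to rule
out an identity
$$h_1+\dots+h_k=1~,\qquad h_i=(-1)^q\prod_vf_{i,v}~,\qquad k<4^g~,$$
on $Z(L)$, with terms of the shape (\ref{prod}). Here
Lemma~\ref{lem.coset} allows us to use the same $q$ in all terms, and
to take it from the given embedding of $L$.

For a subgraph $Y$, let $h_i^Y$ be the function
$(-1)^q\prod_{v\in V(Y)}f_{i,v}$ on $Z(Y)$. On the cycle space of a
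union of vertex-disjoint subgraphs $Y$, the function $h_i$ is a
constant times the product of the $h_i^Y$. For an edge $e$, let
$\Theta_e$ be the theta formed by the two hexagons containing $e$. Call
$e$ {\em bad for $i$} unless $h_i^{\Theta_e}$ is a non-zero constant.
Choose a largest set $I$ of indices for which there are edges $e_i$
($i\in I$) such that $e_i$ is bad for $i$ and the $\Theta_{e_i}$ are
vertex-disjoint. Call $e$ {\em free} if $\Theta_e$ meets no
$\Theta_{e_i}$. By maximality, a free edge is not bad for any
$i\notin I$.

In each torus, two zigzag cycles in different directions share exactly
one edge. They form a twisted theta with fewer than $4n$ edges. Each
$\Theta_{e_i}$ makes only a bounded number of edges non-free, and these
lie in only $O(n)$ of the $n^2$ translates of this theta. Since
$|I|<4^g$ and $n$ is large, the $j$-th torus contains a twisted theta
$Y_j$ all of whose edges are free.

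For $i\in I$, choose a linear functional on the functions on
$Z(\Theta_{e_i})$ which sends $1$ to $1$ and $h_i^{\Theta_{e_i}}$ to
$0$. This is possible because $e_i$ is bad for $i$. Restrict the
identity to the disjoint union of the $\Theta_{e_i}$ and the $Y_j$, and
apply all these functionals. We obtain
\begin{equation}\label{red}
\sum_{i\notin I}\lambda_i\prod_{j=1}^gh_i^{Y_j}=1
\end{equation}
for certain constants $\lambda_i$.

Fix $i\notin I$, and let $e=uv$ be an edge of $Y_j$. The function
$h=h_i^{\Theta_e}$ is a non-zero constant. All four even sets of edges
at $v$ occur in $Z(\Theta_e)$, so $f_{i,v}$ has no zero. We can
therefore write
$$f_{i,v}(z)=f_{i,v}(0)\prod_{e'\ni v}a_{v,e'}^{z_{e'}}~,$$
because the pairwise products of three complex numbers can take any
non-zero values. Fix such an expression at every vertex of $Y_j$. Let
$C,C'$ be the hexagons containing $e$. Then
$$1=\frac{h(C)\,h(C')}{h(0)\,h(C+C')}=(a_{u,e}\,a_{v,e})^2~.$$
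Indeed, the signs cancel since $C$ and $C'$ have intersection number
zero, and so do the factors at the vertices lying on only one hexagon.

Thus $a_{u,e}a_{v,e}=\pm1$ for every edge $e=uv$ of $Y_j$. So
$h_i^{Y_j}$ is a multiple of $(-1)^p$, where $p$ differs from $q$ by a
linear form. As the $Y_j$ are twisted, each term of (\ref{red}) is a
multiple of one vector of the Arf basis. The constant $1$ needs all
$4^g$ of these vectors, which contradicts $k<4^g$.
\end{proof}

\section{Non-admissible orientations do help}\label{sec.ex}

Our example lies in the projective plane, where the genus is known.

\begin{ttheorem}[Fiedler--Huneke--Richter--Robertson \cite{FHRR}]
\label{thm.FHRR}
A graph embedded in the projective plane with face-width $r\neq2$ has
orientable genus $\lfloor r/2\rfloor$.
\end{ttheorem}

Let $S$ be the barycentric subdivision of the boundary of the
octahedron. Its vertices are the non-zero vectors in $\{-1,0,1\}^3$.
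Write $a\leq b$ if $a$ arises from $b$ by setting some coordinates to
zero. Then distinct vertices are adjacent exactly when they are
comparable. The quotient $S/\pm1$ is a triangulation of the projective
plane with $24$ triangles. Let $G_0$ be its dual cubic graph.

\begin{lemma}\label{lem.G0}
The graph $G_0$ has genus $2$. Each of its edges is crossed by a simple
non-contractible curve which crosses exactly four edges, once each, and
does not otherwise meet $G_0$.
\end{lemma}

\begin{proof}
A shortest path in $S$ goes alternately up and down. Suppose that $a$
and $-a$ were at distance at most three. After possibly exchanging
them, we would have $a\leq b\geq c\leq-a$ for some vertices $b,c$. In a
coordinate where $c$ is non-zero, $b$ would then agree with both $a$
and $-a$, which is absurd. So non-contractible closed walks in $S/\pm1$
have length at least four.

The edges of $S$ fall into three orbits under the symmetries of the
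octahedron, according to the numbers of non-zero coordinates of their
ends. All three occur in the paths
\begin{gather*}
(1,1,1),\ (1,0,0),\ (1,-1,-1),\ (0,-1,-1),\ (-1,-1,-1)~,\\
(1,1,0),\ (1,0,0),\ (1,-1,0),\ (0,-1,0),\ (-1,-1,0)~.
\end{gather*}
So every edge of $S/\pm1$ lies on a non-contractible closed walk of
length four, which is simple by minimality. This gives the curves.
Since $G_0$ is cubic, a curve passing through a vertex can be moved to
cross at most one edge instead. Hence the face-width is four, and
Theorem~\ref{thm.FHRR} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ex}]
By Proposition~\ref{prop.dict}, $\cf(G_0)=\kappa(G_0)$. Let
$w:Z(G_0)\to\BF_2$ give the homology class in the projective plane.
Take a curve as in Lemma~\ref{lem.G0}, and let $z_1,\dots,z_4$ be the
linear forms of the edges that it crosses. Then $w=z_1+z_2+z_3+z_4$.
Cutting along the curve gives a disk, with the ends of the cut edges on
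its boundary in the order $1,2,3,4,1,2,3,4$. Put the disk in the plane
and rejoin the four edges outside it, so that any two cross once. By
(F3), $\Q(G_0)$ contains $\sum_{j<l}z_jz_l$. Up to a linear form, this
is
$$z_1w+(z_2+z_3)(z_2+z_4)~.$$

Now let $y_1,y_2,y_3$ be the linear forms of the three edges at one
vertex, so that $y_1+y_2+y_3=0$. Any edge can play the role of $z_1$.
Hence there are linear forms $u_j,u'_j$ with
$y_jw+u_ju'_j\in\Q(G_0)$ for $j=1,2,3$. The cases $w=0$ and $w=1$ show
that
$$1=(-1)^{y_1w}+(-1)^{y_2w+y_2}-(-1)^{y_3w+y_2}~.$$
Multiply the $j$-th term by the right side of
$$1=\tfrac12(-1)^{u_ju'_j}
\big(1+(-1)^{u_j}+(-1)^{u'_j}-(-1)^{u_j+u'_j}\big)$$
and expand. Each of the twelve exponents differs from some
$y_jw+u_ju'_j$ by a linear form. Thus $\kappa(G_0)\leq12$.

For the lower bound, take an identity (\ref{id}) for $G_0$ and multiply
it by $(-1)^{q_1}$. This shows that
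$(-1)^{q_1}=f(q_1+q_2,\dots,q_1+q_k)$ for some function
$f:\BF_2^{k-1}\to\{\pm1\}$. Its Fourier expansion gives
$$1=\sum_{A\subset\{2,\dots,k\}}\hat f(A)\,
(-1)^{q_1+\sum_{i\in A}(q_1+q_i)}~,$$
where $\sum_A|\hat f(A)|\leq2^{(k-1)/2}$ by Parseval and
Cauchy--Schwarz. By Lemma~\ref{lem.coset}, each exponent $q$ lies in
$\Q(G_0)$. Its polar form has rank at least four by (F2), so the mean
of $(-1)^q$ has absolute value at most $1/4$. Taking means, we get
$2^{(k-1)/2}\geq4$, that is, $k\geq5$.

Finally, the disjoint union of $m$ copies of $G_0$ is cubic and has
genus $2m$, since the genus is additive over components \cite{BHKY}.
The product of the $m$ twelve-term identities is an identity (\ref{id})
for this graph with $12^m$ terms.
\end{proof}

\end{document}
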